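# Far-field expansion of arbitrarily large steady Navier–Stokes flows along a moving wall

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boeckle and Wittwer obtained a two-term expansion, at large distance from the wall, for steady half-plane flow with a tangential drift and a small force. We remove the smallness assumption: every solution with finite Dirichlet integral has a universal expansion. Our expansion holds uniformly in all directions and contains one more order. The new order includes an explicit logarithmic term, which determines the exact size of the errors in the Boeckle–Wittwer theorem.

## 1. Introduction

Let $H=\{(x,y):y>0\}$, $z=x+iy$ and $L=\partial_x-\Delta$. For $F\in C_c^\infty(\overline H;\mathbb R^2)$ consider

$$
L\mathbf u+\mathbf u\cdot\nabla\mathbf u+\nabla p=F,\qquad \operatorname{div}\mathbf u=0,\qquad \mathbf u(x,0)=0. \tag{1.1}
$$

A *D-solution* is a weak solution with $\nabla\mathbf u\in L^2(H)$. No limit at infinity is prescribed. D-solutions are smooth on $\overline H$. Leray's method gives one for every $F$, because Hardy's inequality yields the a priori bound $\|\nabla \mathbf u\|_2\le2\|yF\|_2$. We write

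$$
\mathbf u=(u,v)=(\psi_y,-\psi_x),\qquad \psi(x,0)=0,\qquad \omega=\operatorname{curl}\mathbf u=-\Delta\psi .
$$

### Known results

For **small** $F$, Hillairet and Wittwer constructed a solution [HW1], proved uniqueness, and transferred the results to a small moving body [HW2]. Building on [BW1], Boeckle and Wittwer [BW2, Theorem 1] found explicit fields $\mathbf u_{BW},\omega_{BW}$, depending on two constants, such that as $y\to\infty$

$$
\sup_x|\mathbf u-\mathbf u_{BW}|=o(y^{-5/2+\varepsilon}),\qquad
\sup_x|\omega-\omega_{BW}|=o(y^{-9/2+\varepsilon}). \tag{1.2}
$$

They suggested that $9/2$ could be raised to $5$.

Without smallness, Sun and Zhang [SZ] recently proved a Liouville theorem which shows that $F=0$ forces $\mathbf u=0$. Their argument passes through $\mathbf u\to0$ and $v\in L^2$, and does not give decay rates. In exterior domains without a wall, algebraic decay of D-solutions with nonzero limit is due to Sazonov [Sa]; see also [GS]. I know of no earlier algebraic decay rate for the velocity of large solutions of (1.1).

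### New results

Set
$$r=1+|z|,\qquad \rho=(r+y^2)^{1/2},\qquad\text{so that } r^{1/2}\le\rho\le r .$$
A function $\phi$ **has order $n$** if, for $|z|\ge1$,

$$
|\phi_x|\le Cr^{-1-n/2},\qquad |\phi_y|\le C(r^{-1-n/2}+\rho^{-1-n}),\qquad |\Delta\phi|\le C\rho^{-2-n}.
$$

We use $\hat\phi(k,y)=\int e^{-ikx}\phi\,dx$ and, with principal square roots,

$$
a=|k|,\qquad \kappa=\sqrt{k^2+ik},\qquad \sigma=\sqrt{ik},\qquad E(y)=\frac{e^{-ay}-e^{-\kappa y}}{\kappa-a}.
$$

The three linear profiles are defined by

$$
\hat\Psi_1=E,\qquad \hat\Psi_2=-\tfrac12(e^{-ay}+aE),\qquad \Psi_3=\partial_x\Psi_1 .
$$

For the nonlinear profile, put $\eta=y/(2\sqrt{|x|})$, $\lambda=1/(4\sqrt\pi)$ and

$$
h(\eta)=(\eta^3-\tfrac32\eta)e^{-\eta^2},\qquad Q(\eta)=(1-2\eta^2)e^{-\eta^2}-(1+2\eta^2)e^{-2\eta^2}.
$$

Let $W$ be the unique solution (Lemma 3) of

$$
W''+2\eta W'+8W=4\lambda h+Q,\qquad W(0)=0,\qquad \int_0^\infty W=0. \tag{1.3}
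$$

Set $w=x^{-2}\big(\lambda h(\eta)\log x+W(\eta)\big)$ for $x>0$, and $w=0$ for $x\le0$. With $0\le\arg z\le\pi$, define

$$
\Psi_*=-\frac{\lambda}{2\pi}\operatorname{Re}\big[z^{-3/2}(\log z-i\pi)\big]-\frac1\pi\int_y^\infty w(x,s)\,ds .
$$

**Theorem 1.** *Let $F\in C_c^\infty(\overline H;\mathbb R^2)$ be arbitrary, and let $\mathbf u$ be any D-solution of (1.1). There are constants $c_1,c_2,c_3$ such that*

$$
\psi-c_1\Psi_1-c_2\Psi_2-c_3\Psi_3-c_1^2\,\Psi_*
$$

*has order $n$ for every $n<7/2$. Thus, uniformly as $|z|\to\infty$ in $\overline H$, the velocity error is $O(r^{-11/4+\varepsilon}+\rho^{-9/2+\varepsilon})$ and the vorticity error is $O(\rho^{-11/2+\varepsilon})$. Moreover,*

$$
|u|\le C(r^{-3/2}+\rho^{-2}),\qquad |v|\le Cr^{-3/2},\qquad |\omega|\le C\rho^{-3}, \tag{1.4}
$$

*and $c_1=\int_H(yF_1+uv)$.*

**Corollary 2.** *For every D-solution, form the asymptotes of [BW2] with the constants $c_1,c_2$. As $y\to\infty$,*

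$$
\sup_x|\mathbf u-\mathbf u_{BW}|=\frac{3c_1^2}{16\pi^{3/2}}\,\frac{\log y}{y^{5/2}}+O(y^{-5/2}),
$$

$$
\sup_x|\omega-\omega_{BW}|=\frac{8c_1^2}{\pi^{3/2}}\max_{\eta\ge0}|\eta^5h'(\eta)|\;\frac{\log y}{y^{5}}+O(y^{-5}).
$$

*As $|x|\to\infty$, the wall shear satisfies*

$$
u_y(x,0)=\frac{c_1\mathbf 1_{x>0}}{2\sqrt\pi\,|x|^{3/2}}+\frac{c_1}{\pi x^2}+O(|x|^{-5/2}\log|x|).
$$

So (1.2) holds without smallness and with $5$ in place of $9/2$. When $c_1\neq0$, the exponents $5/2$ and $5$ are optimal and the logarithms cannot be removed.

The case $c_1\ne0$ does occur. For $F=\tau F^0$ with $\tau$ small, the solution of [HW1] has norm $O(\tau)$ in the spaces of [BW2, §§2–3]. Plancherel's theorem gives $\|\mathbf u\|_2=O(\tau)$, so $c_1=\tau\int yF_1^0+O(\tau^2)$.

**Moving bodies.** Suppose $\mathbf u$ solves (1.1) only outside a bounded set, with finite Dirichlet integral and zero flux through large semicircles. Its stream function can be chosen to vanish on both ends of the wall. Cutting it off on a bounded set produces a D-solution with another compactly supported force. The expansion therefore holds for every finite-Dirichlet flow past a bounded body translating parallel to the wall, at any Reynolds number.

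Below, constants may depend on the solution. We write $(A,B)^\perp=(-B,A)$, and fix a smooth cutoff $\zeta$ equal to $1$ for $|z|\le1$ and to $0$ for $|z|\ge2$.

## 2. The profiles

### 2.1 Symbol estimates

Write $m\prec M$ if $|(k\partial_k)^jm|\le C_jM$ for all $j\geq0$, uniformly in the other variables. *Low* frequencies are $a\le2$ and *high* frequencies are $a\ge1$.

Inverse Fourier transforms are computed by summing smooth dyadic pieces $a\asymp\Lambda$. Suppose that
$$m\prec a^\nu e^{-c(aT)^\vartheta},\qquad \nu>-1,\quad T\ge0,\quad \vartheta\in\{\tfrac12,1\},$$
and put $X=|x|+T$. Integration by parts bounds the transform of one piece by $C_N\Lambda^{1+\nu}(1+\Lambda X)^{-N}$, for every $N$. The sums of absolute values are therefore

$$
O\big((1+X)^{-1-\nu}\big)\ \text{ for }\Lambda\le1,\qquad
O\big(X^{-1-\nu}(1+X)^{-N}\big)\ \text{ for }\Lambda>1. \tag{2.1}
$$

Each bound uses the hypothesis only in its own frequency range.

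We have $|\kappa|\asymp a^{1/2}+a$, $\operatorname{Re}\kappa\ge a$ and $|\arg\kappa|\le\pi/4$. Hence $\kappa^{\pm1}\prec|\kappa|^{\pm1}$, $(\kappa+a)^{-1}\prec|\kappa|^{-1}$ and $e^{-\kappa t}\prec e^{-c|\kappa|t}$. Also,

$$
\partial_t^jE(t)\prec|\kappa|^{j-1}e^{-cat}\qquad(t\ge0). \tag{2.2}
$$

At low frequencies this follows from $(\kappa-a)^{-1}=(\kappa+a)/(ik)$. At high frequencies it follows from $E(t)=t\int_0^1e^{-t(a+\tau(\kappa-a))}d\tau$.

### 2.2 The linear profiles

Let $\mathcal P_n$ consist of the sums $\phi^h+\phi^p$, with $\phi^h$ harmonic, such that for $|z|\geq1$ and all $i,j$,

$$
|\nabla^j\phi^h|\le C_jr^{-n/2-j},\qquad |\partial_x^i\partial_y^j\phi^p|\le C_{ij}\rho^{-n-2i-j}.
$$

Elements of $\mathcal P_n$ have order $n$.

By (2.1), a function with transform $m(k)e^{-ay}$, $m(k)e^{-\kappa y}$ or $m(k)e^{-\sigma y}$ lies in $\mathcal P_n$, $n>0$, provided $m\prec a^{n/2-1}$ at low frequencies and $m\prec a^N$ for some $N$ at high frequencies. In particular $\Psi_n\in\mathcal P_n$ for $n=1,2,3$.

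At low frequencies $\kappa-\sigma\prec a^{3/2}$, so
$$\partial_y^j(e^{-\kappa y}-e^{-\sigma y})\prec a^{1+j/2}e^{-c\sqrt a\,y}.$$
Replacing $e^{-\kappa y}$ by $e^{-\sigma y}$ in a term as above thus changes it by an element of $\mathcal P_{n+2}$. Modulo transforms of $\mathcal P_3$, we obtain

$$
\hat\Psi_1\equiv\Big(\frac1\sigma+\frac a{ik}\Big)(e^{-ay}-e^{-\sigma y}),\qquad \hat\Psi_2\equiv-\tfrac12e^{-ay}. \tag{2.3}
$$

Inverting $\sigma^{-1}(e^{-ay}-e^{-\sigma y})$ gives

$$
\Psi_1-\psi_0\in\mathcal P_2,\qquad \psi_0=\pi^{-1/2}(\operatorname{Re}z^{-1/2}-\Gamma),\qquad \Gamma=\mathbf 1_{x>0}\,x^{-1/2}e^{-\eta^2}.
$$

Each $\Psi_n$ solves $L\Delta\Psi_n=0$. At $y=0$, both $\hat\Psi_n$ and $\partial_y\hat\Psi_n$ are polynomials in $k$. Hence $\Psi_n=\partial_y\Psi_n=0$ on the wall away from the origin.

Finally, rescaling $k$ and using (2.2) with dominated convergence shows that $y^{1+j/2}(\partial_x\Psi_j)(yX,y)$ converges as $y\to\infty$. For $j=1,2,3$ the limits have the nonzero transforms $\sigma e^{-a}$, $-\frac12ike^{-a}$ and $ik\sigma e^{-a}$. Consequently,

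$$
\sum_jd_j\,\partial_x\Psi_j=O(r^{-1-n/2})\quad\Longrightarrow\quad d_j=0\ \text{ for all }j<n. \tag{2.4}
$$

### 2.3 The nonlinear profile

The logarithm in $w$ comes from a solvability condition. This mechanism is classical in formal wake expansions [St].

**Lemma 3.** *Problem (1.3) has a unique solution. It and all its derivatives are $O(e^{-\eta^2/2})$.*

*Proof.* Put $P=\eta^3-\frac32\eta$ and $R=4\lambda h+Q$. Direct integration gives

$$
\int_0^\infty Ph=\frac{3\sqrt\pi}8,\qquad \int_0^\infty PQ=-\frac34+\frac38,
$$

so $\int_0^\infty PR=0$. For $W=e^{-\eta^2}Z$, the equation becomes $Z''-2\eta Z'+6Z=e^{\eta^2}R$, and $P$ solves its homogeneous version.

For $\eta\ge2$ define a solution by $(Z/P)'=-e^{\eta^2}P^{-2}\int_\eta^\infty PR$, and continue it to $[0,\infty)$ by the equation. It and its derivatives grow at most polynomially. The Wronskian identity gives
$$e^{-\eta^2}(PZ'-P'Z)=-\int_\eta^\infty PR\qquad(\eta\geq0),$$
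so $Z(0)=0$. Solutions $W$ vanishing at $0$ differ by multiples of $h$. Since $\int_0^\infty h=-\frac14$, exactly one has integral zero. ∎

A *Gaussian term of weight $n$* is a function equal to $|x|^{-n/2}(\log|x|)^lA(\eta)$ on one side of $x=0$ and to zero on the other. Here $l\in\{0,1\}$, and $A$ and all its derivatives are $O(e^{-\eta^2/2})$. Applying $\partial_x^i\partial_y^j$ gives a sum of such terms of weight $n+2i+j$. For $|z|\ge1$ we have $\rho\asymp|x|^{1/2}(1+\eta)$, so a Gaussian term is bounded by

$$
Cr^{1/2}\rho^{-n-1}\log^l(1+r)\le C\rho^{-n}\log^l(1+r). \tag{2.5}
$$

In particular, $\Psi_*\in\mathcal P_n$ for all $n<3$.

For $x>0$ we have $\int_0^\infty w\,dy=-\frac\lambda2x^{-3/2}\log x$. For $x<0$, the boundary value of $z^{-3/2}(\log z-i\pi)$ is imaginary. Thus $\Psi_*(x,0)=0$ for $x\neq0$. To correct the normal derivative, set
$$\Psi_\flat=-ye^{-\eta^2}\,\partial_y\Psi_*(x,0).$$
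Since $w(x,0)=0$, this is a sum of Gaussian terms of weight $4$.

For $c\in\mathbb R^3$ define

$$
\psi^c=(1-\zeta)\Big(\sum_{j=1}^3c_j\Psi_j+c_1^2(\Psi_*+\Psi_\flat)\Big),
$$

with velocity $\mathbf u^c$ and vorticity $\omega^c$. This function is smooth, has order $1$, and satisfies $\nabla^2\psi^c\in L^2\cap L^\infty$. On the wall, $\psi^c=\psi^c_y=0$.

**Lemma 4.** *The residual $\mathcal R^c=L\omega^c+\mathbf u^c\cdot\nabla\omega^c$ satisfies*

$$
|\mathcal R^c|\le Cr^{-3/2}\rho^{-5}\log(1+r). \tag{2.6}
$$

*If $\phi\in C^\infty(\overline H)$ has order $n>0$, then*

$$
|\phi_y\omega^c_x-\phi_x\omega^c_y|\le Cr^{-(1+n)/2}\rho^{-5}. \tag{2.7}
$$

*Proof.* We may assume $|z|\ge2$. Let $J(\phi,\chi)=\phi_y\Delta\chi_x-\phi_x\Delta\chi_y$. If $\phi$ has order $n$, then

$$
|J(\phi,\chi)|\le Cr^{-1-n/2}\big(\rho|\Delta\chi_x|+|\Delta\chi_y|\big).
$$

The bracket is $O(\rho^{-5})$ for $\chi\in\mathcal P_2$. By (2.5), it is $O(r^{1/2}\rho^{-5})$ for $\chi=\psi_0$. Since $\psi^c=c_1\psi_0+\chi$ with $\chi\in\mathcal P_2$, we obtain (2.7), and also

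$$
J(\psi^c,\psi^c)-c_1^2J(\psi_0,\psi_0)=J(\psi^c,\chi)+c_1J(\chi,\psi_0)=O(r^{-3/2}\rho^{-5}).
$$

The term $J(\psi_0,\psi_0)$ vanishes for $x\le0$. For $x>0$ put $\varphi=x^{-1/2}(1-e^{-\eta^2})$. Then

$$
\sqrt\pi\,\partial_x\psi_0=\varphi_x+O(\eta x^{-2}),\qquad
\sqrt\pi\,\partial_y\psi_0=\varphi_y+O(x^{-3/2}),\qquad
\sqrt\pi\,\Delta\psi_0=\varphi_{yy}-\Gamma_{xx}.
$$

The last expression consists of Gaussian terms. It follows that

$$
J(\psi_0,\psi_0)=\pi^{-1}\partial_y(\varphi_y\varphi_{xy}-\varphi_x\varphi_{yy})+O(\rho^{-8}).
$$

Using $\varphi_y=x^{-1}\eta e^{-\eta^2}$ and $-\varphi_x=x^{-3/2}\big(\frac12+(\eta^2-\frac12)e^{-\eta^2}\big)$, we compute

$$
\varphi_y\varphi_{xy}-\varphi_x\varphi_{yy}=\tfrac14x^{-3}Q(\eta).
$$

On the other hand, $h''+2\eta h'+8h=0$ and (1.3) give

$$
(\partial_x-\partial_y^2)w=x^{-3}\big(\lambda h-\tfrac14(W''+2\eta W'+8W)\big)=-\tfrac14x^{-3}Q.
$$

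Finally, $L\Delta(\Psi_*+\Psi_\flat)$ equals $\pi^{-1}\partial_y(\partial_x-\partial_y^2)w$ plus Gaussian terms of weight at least $8$. The terms containing $Q$ cancel in $-\mathcal R^c=L\Delta\psi^c+J(\psi^c,\psi^c)$. Since $\rho^{-8}\le r^{-3/2}\rho^{-5}$, this proves (2.6). ∎

## 3. The linear problem

In this section $\phi\in C^\infty(\overline H)$ and $f\in L^2(H)$ satisfy

$$
-L\Delta\phi=\operatorname{curl}f,\qquad \phi=\phi_y=0\text{ on the wall},\qquad \nabla^2\phi\in L^2. \tag{3.1}
$$

The transformed operator is $(\kappa^2-\partial_y^2)(a^2-\partial_y^2)$. Its Green function is

$$
\hat G(k,y,s)=g(y-s)-g(y+s)-\frac{E(y)E(s)}{\kappa+a},\qquad
g(t)=\frac{e^{-a|t|}+aE(|t|)}{2a\kappa(\kappa+a)}.
$$

Indeed, $g'(t)=-E(t)/(2(\kappa+a))$ for $t>0$. Hence $g\in C^2$, the jump of $g'''$ at $0$ is $1$, and $\hat G=\hat G_y=0$ at $y=0$.

The function $\phi$ is square integrable on horizontal strips, and $\hat\phi(k,\cdot)\in H_0^2(0,\infty)$ for almost every $k$. No nonzero combination of $e^{-ay}$ and $e^{-\kappa y}$ lies in this space. Therefore

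$$
\hat\phi(k,y)=\int_0^\infty\big(\partial_s\hat G\,\hat f_1+ik\hat G\,\hat f_2\big)\,ds. \tag{3.2}
$$

Write $z'=(\xi,s)$, $d=|z-z'|$, $r'=r(z')$ and $\rho'=\rho(z')$. For $D\in\{\partial_x,\partial_x^2,\partial_x\partial_y,\Delta\}$, let $K^D(z,z')$ be the inverse transform of $D(\partial_s\hat G,ik\hat G)$, evaluated at $x-\xi$. Here $\partial_x$ acts as $ik$.

**Lemma 5.**

(a) *$K^D$ is smooth for $z\ne z'$, vanishes at $s=0$, and satisfies $|K^D|\le C/d$. For $d\ge1$,*

$$
|\partial_\xi^i\partial_s^lK^D|\le Cd^{-1-i-l/2},\qquad
|K^\Delta|\le \frac{C}{|x-\xi|+|y-s|^2}+\frac C{d^{3/2}}.
$$

(b) *If also $f\in L^q$ for some $1\le q<2$, then $D\phi=\int_HK^D\cdot f\,dz'$ almost everywhere.*

(c) *The operator $S:f\mapsto-\nabla\phi_x$ defined by (3.2) is bounded on $L^q$ for $1<q<\infty$.*

*Proof.* (a) By (2.2), for $y\ne s$,

$$
\hat G\prec a^{-1}|\kappa|^{-2}e^{-ca|y-s|},\qquad
\partial_y^j\partial_s^l\hat G\prec|\kappa|^{j+l-3}e^{-ca|y-s|}\quad(j+l\ge1).
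$$

Thus the symbol of $\partial_\xi^i\partial_s^lK^D$ is $\prec a^i|\kappa|^le^{-ca|y-s|}$, and (2.1) gives the bounds stated for general $D$.

The jump of $g^{(2j+1)}$ at $0$ is $(\kappa^{2j}-a^{2j})/(\kappa^2-a^2)$, a polynomial in $k$. Hence $K^D$ and its derivatives have no jumps across $y=s$ when $x\ne\xi$. Vanishing at $s=0$ follows from the symmetry of $\hat G$ in $y,s$.

For the last bound, use $E'(s)=e^{-\kappa s}-aE(s)$ and

$$
(a^2-\partial_y^2)\hat G=\frac{e^{-\kappa|y-s|}-e^{-\kappa(y+s)}}{2\kappa}-e^{-\kappa y}E(s).
$$

At low frequencies, the symbol of $K^\Delta$ is therefore a sum of terms $\prec e^{-c\sqrt a|y-s|}$ and terms $\prec a^{1/2}e^{-ca|y-s|}$. Apply (2.1) again.

(b) For each dyadic piece, the identity follows from (3.2). We sum by dominated convergence, using the majorant $C|f|/d$.

(c) The terms $g(y-s)-g(y+s)$ act on the even extension of $f_1$ and the odd extension of $f_2$. They give products of two Riesz transforms with the planar multiplier $k/(k^2+\ell^2+ik)$, where $\ell$ is dual to $y$. This multiplier and all its $k\partial_k,\ell\partial_\ell$ derivatives are bounded, so Marcinkiewicz's theorem applies.

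The remaining symbols are constant multiples of $k(\kappa+a)^{-1}A(y)B(s)$, with $A,B\in\{E',kE\}$. Use $E'(t)=e^{-\kappa t}-aE(t)$, (2.2) and $a\le\min(|\kappa|,|\kappa|^2)$. These symbols are then

$$
\prec|\kappa|e^{-c|\kappa|(y+s)}+ae^{-ca(y+s)}\le\frac C{y+s}.
$$

By Mikhlin's theorem, their multiplier norms on $L^q(dx)$ are at most $C/(y+s)$. Hilbert's inequality says that the kernel $1/(y+s)$ is bounded on $L^q(0,\infty)$, which completes the proof. ∎

**Lemma 6 (multipole expansion).** *Let $0<\mu<4$. Suppose $|f|$ is bounded by a finite sum of terms $Cr^{-\alpha}\rho^{-\beta}$, each with $\alpha\ge0$, $\beta>1$ and*

$$
\mu<\min(2\alpha+\beta-3,\ \alpha+\beta-2). \tag{3.3}
$$

*Put $\Pi_1=(s,0)$, $\Pi_2=(s^2,0)$ and $\Pi_3=(s^3/6-\xi s,\ s^2/2)$. For $D\in\{\partial_x,\Delta\}$ and $|z|\ge1$,*

$$
D\phi=\sum_{1\le j\le\mu}\Big(\int_H\Pi_j\cdot f\Big)D\Psi_j+O(r^{-1-\mu/2}).
$$

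*Proof.* On a shell $r'\asymp R$ we have $\rho'\asymp\sqrt R+s$. Integrating one majorant term over the shell gives

$$
\int\rho'^{\,\mu-\beta}r'^{-\alpha}\le CR^{1-\alpha}\big(R^{(\mu-\beta+1)/2}+R^{\mu-\beta+1}\big)\log(2+R),
$$

$$
\int d^{-1}\rho'^{-\beta}r'^{-\alpha}\le CR^{-\alpha+(1-\beta)/2}\log(2+R).
$$

For the second bound, treat $d\le1$ separately and use $d^{-1}\le2/(1+|x-\xi|)$ elsewhere. Summing over dyadic shells with (3.3) yields

$$
\int\rho'^{\,\mu}|f|<\infty,\qquad \int_{r'>r/2}d^{-1}|f|\le Cr^{-1-\mu/2}. \tag{3.4}
$$

Now let $r'\le r/2$, so that $d\ge r/2\geq1$. Expanding the formula for $\hat G$ at $s=0$ gives

$$
\hat G=\frac{s^2}2\hat\Psi_1+\frac{s^3}3\hat\Psi_2+\frac{s^4}{24}(ik+2k^2)\hat\Psi_1+O(s^5).
$$

This identifies the $s$-derivatives of $K^D$ at $s=0$. Taylor's formula and Lemma 5(a) then give

$$
K^D=D\Big(s\Psi_1+s^2\Psi_2+\frac{s^3}6(\Psi_3-2\partial_x\Psi_3),\ \ \frac{s^2}2\Psi_3+\frac{s^3}3\partial_x\Psi_2\Big)(x-\xi,y)+O(s^4r^{-3}).
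$$

Next expand in $\xi$, using $|\partial_x^iD\Psi_j|\le Cr^{-1-j/2-i}$ and $|\xi|\le\min(\rho'^2,\rho'\sqrt r)$. With $t=\rho'/\sqrt r$, we find

$$
K^D=\sum_{j=1}^3\Pi_j(z')D\Psi_j(z)+O(r^{-1}t^4).
$$

The $j$th summand is $O(r^{-1}t^j)$, and $K^D=O(r^{-1})$. Considering $t\le1$ and $t\ge1$ separately, we obtain

$$
\Big|K^D-\sum_{j\le\mu}\Pi_jD\Psi_j\Big|\le Cr^{-1}t^\mu=Cr^{-1-\mu/2}\rho'^{\,\mu}.
$$

Insert this in Lemma 5(b) and use (3.4). The moment integrals can be extended to all of $H$, because $\int_{r'>r/2}|\Pi_j||f|\le Cr^{(j-\mu)/2}$ for $j\le\mu$. ∎

## 4. From finite Dirichlet integral to algebraic decay

From now on $\mathbf u$ is an arbitrary D-solution. Put $U=e_1+\mathbf u$ and $\mathcal L=L+\mathbf u\cdot\nabla$. Then $\mathcal L\omega=\operatorname{curl}F$.

We use the following theorem of Guillod, Korobkov and Ren [GKR, Theorem 7 in the arXiv version].

> Let $U$ solve the unforced steady Navier–Stokes equations, with viscosity one and finite Dirichlet integral, in an annulus $A$ with radii $r_1<r_2$. Let $\bar U_1,\bar U_2$ be its means over the two boundary circles. Then, with a universal constant $C$,
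> $$|\bar U_1-\bar U_2|\le C\Big(1+\frac1{r_1\max(|\bar U_1|,|\bar U_2|)}\Big)\|\nabla U\|_{L^2(A)}.$$

The next lemma adapts [SZ, §2], where $F=0$.

**Lemma 7.** *$\mathbf u$ and $\nabla\mathbf u$ tend to zero uniformly at infinity, and $\nabla^2\mathbf u\in L^2$.*

*Proof.* We first show that $\|\mathbf u\|_{H^1(B_2(z)\cap H)}\to0$ as $|z|\to\infty$. For $y\le4$ this follows from Poincaré's inequality at the wall.

Let $y>4$. The disc $B=B_{y/2}(z)$ stays at distance at least $|z|/2$ from the origin. By the scaled trace inequality, the squared mean of $\mathbf u$ over $\partial B$ is at most $C\int_B(|\nabla\mathbf u|^2+|\mathbf u|^2/s^2)\,dz'$. This tends to zero, since the integrand is in $L^1(H)$ by Hardy's inequality. Apply the quoted theorem with radii $1$ and $y/2$. The mean of $\mathbf u$ over $\partial B_1(z)$ then tends to zero, and Poincaré's inequality proves the claim.

Given this uniform local $H^1$ bound, the standard interior and boundary Stokes estimates [G, Chapter IV] give, for large $|z|$,
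$$\|\nabla\mathbf u\|_{C^1(B_1(z)\cap H)}\le C\|\nabla\mathbf u\|_{L^2(B_2(z)\cap H)}.$$
The uniform limits follow. Squaring and summing over a covering gives $\nabla^2\mathbf u\in L^2$. ∎

The next proof uses weighted enstrophy and the direction of the flow, ideas that go back to [GW]. It also uses the fact that the nonlinearity is linear in $v$, as in [GS] and [SZ].

**Lemma 8.** *$\nabla\mathbf u\in L^t$ for $3/2<t\le2$, and $u\in L^\ell$ for $3<\ell<4$.*

*Proof.* Fix $q\in(1,2)$. Steps 1–3 show that $\mathbf u\cdot\nabla\mathbf u\in L^q$.

**Step 1: reduction.** This assertion concerns only a neighbourhood of infinity. We may therefore replace $\psi$ by $(1-\zeta(z/R))\psi$, changing $F$ to another smooth compactly supported force. Lemma 7 gives $\psi=o(r)$. Taking $R$ large, we may thus assume

$$
\|\mathbf u\|_\infty+\|\nabla\mathbf u\|_2\le\delta,
$$

where $\delta\le1/20$ is as small as we wish. The size of the new force plays no role.

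**Step 2: $v\in L^{16}$.** Test the vorticity equation with $\varphi\omega$, where $\varphi=y\zeta(z/N)$:

$$
\int\varphi|\nabla\omega|^2=\int\big(\tfrac12\omega^2U-\omega\nabla\omega\big)\cdot\nabla\varphi+\int\varphi\,\omega\operatorname{curl}F.
$$

Here $\nabla\varphi$ is bounded uniformly in $N$, and $\omega\in H^1$. Hence $\int(1+y)|\nabla\omega|^2<\infty$.

Put $\theta=v/(1+u)$. Incompressibility gives $U\cdot\nabla U=(1+u)^2(\nabla\theta)^\perp$. Taking the curl of (1.1), we obtain

$$
\operatorname{div}\big((1+u)^2\nabla\theta\big)=\operatorname{div}\mathbf g,\qquad \mathbf g=\nabla\omega+(F_2,-F_1). \tag{4.1}
$$

Let $m=\min(1+y,N)^{1/4}$, so that $0\le m'\le m/(4y)$. The quantities
$$X=\|m^{1/2}\nabla\theta\|_2,\qquad Y=\|m^{1/2}\theta/y\|_2$$
are finite. Hardy's inequality for $m^{1/2}\theta$ gives $Y\le2X+Y/4$, so $Y\le8X/3$.

The function $m\theta$ has zero trace and gradient in $L^2$, so it is an admissible test function in (4.1). Testing gives

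$$
(1-\delta)^2X^2\le\tfrac23(1+\delta)^2X^2+\tfrac53X\|m^{1/2}\mathbf g\|_2 .
$$

Thus $X$ and $Y$ are bounded independently of $N$, and

$$
\int y^{1/4}\big(|\nabla\theta|^2+\theta^2/y^2\big)<\infty.
$$

Tile $H$ by the squares $I=[j\Lambda,(j+1)\Lambda]\times[\Lambda,2\Lambda]$, with $\Lambda$ dyadic. The scaled Sobolev inequality reads
$$\|\theta\|_{L^{16}(I)}^2\le C\int_Iy^{1/4}(|\nabla\theta|^2+\theta^2/y^2).$$
Summing shows that $\theta$, and hence $v$, lies in $L^{16}$.

**Step 3: absorption.** The function $\psi$ solves (3.1) with

$$
f=F-\mathbf u\cdot\nabla\mathbf u=F+v(\nabla u)^\perp-u(\nabla v)^\perp\in L^2. \tag{4.2}
$$

Since $\nabla v=Sf$, Step 2 gives
$$f+u(Sf)^\perp=F+v(\nabla u)^\perp\in L^2\cap L^{16/9}.$$
For small $\delta$, the operator on the left is inverted by the same Neumann series on $L^2$ and on $L^{16/9}$. Hence $f\in L^{16/9}$.

Lemma 5(b) now gives $v=Tf$, where $T$ has kernel $-K^{\partial_x}$. By the Hardy–Littlewood–Sobolev inequality, $T:L^b\to L^{2b/(2-b)}$ is bounded for $1<b<2$. Therefore
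$$\mathcal Bf=(Tf)(\nabla u)^\perp-u(Sf)^\perp$$
defines an operator of norm at most $C_b\delta$ on $L^b$. Choose $\delta$ so that this norm is less than one for $b=16/9$ and for $b=q$. Since $f=F+\mathcal Bf$, we conclude that $f=\sum_{j\ge0}\mathcal B^jF\in L^q$.

**Step 4.** Return to the original solution. We know that $f\in L^q$ for every $q\in(1,2]$, so $\nabla v\in L^q$ for these $q$.

By Lemma 5(a), $K^\Delta$ is dominated by a convolution kernel lying in $L^t$ for every $3/2<t<2$. Young's inequality, with $q$ close to $1$, gives $\omega\in L^t$ in this range. The same then holds for $\nabla u=(-v_y,v_x-\omega)$.

Finally, Troisi's anisotropic Sobolev inequality [T] states that compactly supported Lipschitz functions on $\mathbb R^2$ satisfy

$$
\|\varphi\|_\ell^2\le C\|\varphi_x\|_q\|\varphi_y\|_t,\qquad \frac2\ell=\frac1q+\frac1t-1>0.
$$

Apply it to $(|u|-\varepsilon)_+$, extended by zero, and let $\varepsilon\to0$. The available $q,t$ give every $\ell\in(3,4)$. ∎

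**Proposition 9.** *$|v|+|\omega|\le Cr^{-13/10}$.*

*Proof.* Let $M=|v|+|\nabla v|+|\omega|$, which is bounded, and let $K=\sum_D|K^D|$.

Insert (4.2) into Lemma 5(b). In the term $u(\nabla v)^\perp$, split the kernel using $\zeta(z-z')$, and integrate the far part by parts. There are no boundary terms, because $v=0$ on the wall, $uv\to0$ and $K\le C/d$. Lemma 5(a) gives

$$
M(z)\le C\int K|F|\,dz'+C\int\big(K|\nabla u|+d^{-3/2}|u|\big)M\,dz'.
$$

For $r'\le r/2$, the vanishing of $K^D$ at $s=0$ implies

$$
K\le C\min(r^{-1},\,r'r^{-3/2})\le Cr^{-13/10}r'^{\,3/5}. \tag{4.3}
$$

Let $\mathcal K_RM$ denote the last term in the bound for $M$, with integration restricted to $r'>R$. By the first inequality in (4.3),

$$
M\le C_Rr^{-3/2}+\mathcal K_RM. \tag{4.4}
$$

Lemmas 7 and 8 and Hölder's inequality, with $3/2<t<20/13$ and $3<\ell<4$, show that

$$
\varepsilon_R=\sup_z\int_{r'>R}\big(d^{-1}|\nabla u|+d^{-3/2}|u|\big)+\int_{r'>R}\big(r'^{-7/10}|\nabla u|+r'^{-3/2}|u|\big)
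$$

tends to zero as $R\to\infty$. Clearly $\mathcal K_R1\le C\varepsilon_R$. Splitting at $r'=r/2$ and using (4.3) also gives
$$\mathcal K_R(r^{-13/10})\le C\varepsilon_Rr^{-13/10}.$$

Choose $R$ with $C\varepsilon_R\le1/2$. Iterating (4.4) $j$ times yields $M\le2C_Rr^{-13/10}+2^{-j}\|M\|_\infty$. Let $j\to\infty$. ∎

## 5. Recovering the two scales

Lemma 6 and Proposition 9 estimate $v$ and $\omega$ by powers of $r$. The next two lemmas supply the weight $\rho$ and the component $u$.

**Lemma 10.** *Let $m,\gamma>0$ and $\chi\in C^2(\overline H)$. If $|\chi|\le Cr^{-m/2}$ and $|\mathcal L\chi|\le Cr^{-1-\gamma}\rho^{\gamma-m}$, then $|\chi|\le C\rho^{-m}$.*

*Proof.* Let $\Sigma=\{y>Y,\ |x|<\varepsilon y^2\}$, with $Y\ge1$ and $0<\varepsilon\le1$. Outside $\Sigma$ we have $\rho^2\le Cr$, so the conclusion holds there. Inside $\Sigma$ we have $\rho\asymp y$. Put

$$
B=y^{-m}\Big(2+\frac x{\varepsilon y^2}+\int_{-\infty}^{x/y}(1+t^2)^{-(1+\gamma)/2}dt\Big).
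$$

In $\Sigma$, we have $B\asymp y^{-m}$ and

$$
B_x=\varepsilon^{-1}y^{-m-2}+y^{\gamma-m}|z|^{-1-\gamma},\qquad |B_y|/y+|\Delta B|\le C_0y^{-m-2},
$$

where $C_0$ is independent of $\varepsilon$ and $Y$. Take $\varepsilon\le1/(2C_0)$. By Lemma 7 and Proposition 9, we can choose $Y$ so that $|u|\le1/2$ and $y|v|\le1$ in $\Sigma$. Then
$$\mathcal LB\ge\tfrac12y^{\gamma-m}r^{-1-\gamma}.$$
For large $A$, the functions $AB\pm\chi$ are supersolutions, are nonnegative on $\partial\Sigma$, and tend to zero at infinity. The maximum principle gives $|\chi|\le AB$. ∎

**Lemma 11.** *Let $\phi\in C^\infty(\overline H)$ satisfy $\nabla^2\phi\in L^\infty$, $\nabla\phi\to0$ at infinity, and $\phi_y(x,0)=0$. Suppose $|\phi_x|\le Cr^{-1-\mu/2}$ and $|\Delta\phi|\le C\rho^{-2-\mu}$, with $\mu>0$. Then $\phi$ has order $n$ for every $n<\mu$.*

*Proof.* Put $\alpha=1+\mu/2$. If $y\le r^{-\alpha}$, then $|\phi_y|\le Cy\le Cr^{-\alpha}$.

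Otherwise set $y_j=(5/4)^jy$, $z_j=(x,y_j)$ and $B_j=B_{y_j/2}(z_j)$. We have $\bar\partial(\phi_y+i\phi_x)=\frac i2\Delta\phi$. The Cauchy transform over $B_j$ of the right side is bounded by $Cy_j\sup_{B_j}|\Delta\phi|$. Subtracting it leaves a holomorphic function. The oscillation of that function on the concentric disc of half the radius is controlled by the supremum of its imaginary part on $B_j$. Therefore

$$
\begin{aligned}
|\phi_y(z_{j+1})-\phi_y(z_j)|&\le C\sup_{B_j}\big(|\phi_x|+y_j|\Delta\phi|\big)\\
&\le C\max(r,y_j)^{-\alpha}+Cy_j\max(\rho,y_j)^{-2-\mu}.
\end{aligned}
$$

Only $O(\log(1+r))$ indices have $y_j\le r$. Summing gives $|\phi_y|\le C(r^{-\alpha}\log(1+r)+\rho^{-1-\mu})$. ∎

Applying Lemma 10 to $\omega$ with $m=13/5$, and then Lemma 11, shows that

$$
\psi\text{ has order }n\text{ for every }n<3/5. \tag{5.1}
$$

For $c\in\mathbb R^3$, let $\tilde\psi=\psi-\psi^c$, with velocity $\tilde{\mathbf u}=(\tilde u,\tilde v)$ and vorticity $\tilde\omega$. Then

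$$
\mathcal L\tilde\omega=\operatorname{curl}F-\mathcal R^c-\tilde{\mathbf u}\cdot\nabla\omega^c. \tag{5.2}
$$

**Lemma 12.** *If $0<\mu<7/2$ and $|\tilde v|+|\tilde\omega|\le Cr^{-1-\mu/2}$, then $\tilde\psi$ has order $n$ for every $n<\mu$.*

*Proof.* By (5.1), $\tilde\psi$ has order $1/2$. Lemma 4 and (5.2) give
$$|\mathcal L\tilde\omega|\le Cr^{-3/4}\rho^{-5}\le Cr^{-5/4}\rho^{-4}.$$
Apply Lemma 10 with $\gamma=1/4$ and $m=2+\min(\mu,9/4)$, followed by Lemma 11. This gives every order below $\min(\mu,9/4)$.

If $\mu>9/4$, we now know that $\tilde\psi$ has order $2$. Lemma 4 improves the bound to
$$|\mathcal L\tilde\omega|\le Cr^{-3/2}\rho^{-5}\log(1+r).$$
Apply Lemma 10 with $m=2+\mu$ and $\max(0,\mu-3)<\gamma<1/2$, and then Lemma 11 again. ∎

## 6. Proof of Theorem 1

**The first coefficient.** Since $\mathbf u\cdot\nabla\omega=\operatorname{curl}(\omega\mathbf u^\perp)$, the function $\psi$ also solves (3.1) with $f=F-\omega\mathbf u^\perp$. By (5.1) with $n=0.55$,
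$$|f|\le C(r^{-1-n/2}\rho^{-2-n}+\rho^{-3-2n}).$$
Lemma 6 applies with $\mu=1.05$. Its only coefficient is

$$
c_1=\int_Hy(F_1+v\omega).
$$

Take $c=(c_1,0,0)$. Since $\Psi_*+\Psi_\flat$ has order $2$, the hypothesis of Lemma 12 holds with $\mu=1.05$. Thus $\tilde\psi$ has some order greater than $1$. In particular $\psi$ has order $1$, which is (1.4).

The stated formula for $c_1$ follows from

$$
yv\omega=uv+\tfrac12\partial_x\big(y(v^2-u^2)\big)-\partial_y(yuv).
$$

Indeed, (1.4) gives $\mathbf u\in L^2$ and $y|\mathbf u|^2\le Cr^{-3/2}$, so the boundary terms at infinity vanish.

**Iteration.** Suppose that, for some $c$, the remainder $\tilde\psi$ has order $n\in(1,7/2)$. By (5.2), it solves (3.1) with

$$
\tilde f=F-\Big(\int_y^\infty\mathcal R^c(x,s)\,ds,\ 0\Big)-\tilde\omega\,\mathbf u^\perp-\omega^c\,\tilde{\mathbf u}^\perp .
$$

By (1.4) and (2.6), for every small $\varepsilon>0$,

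$$
|\tilde f|\le C\big(r^{-3/2+\varepsilon}\rho^{-4}+r^{-3/2}\rho^{-2-n}+\rho^{-4-n}+r^{-1-n/2}\rho^{-3}\big).
$$

For these four terms, the right side of (3.3) equals, respectively,
$$\tfrac72-\varepsilon,\qquad n+\tfrac32,\qquad n+1,\qquad 2+\tfrac n2.$$
Lemma 6 therefore applies whenever $n<\mu<\min(7/2,\ n+1/4)$. It gives

$$
D\tilde\psi=\sum_{j\le\mu}d_jD\Psi_j+O(r^{-1-\mu/2}),\qquad D\in\{\partial_x,\Delta\}.
$$

By (2.4), $d_j=0$ for $j<n$. In particular $d_1=0$. Replace $c_j$ by $c_j+d_j$ for $j\le\mu$. This leaves the nonlinear profile unchanged, so Lemma 12 shows that the new remainder has every order below $\mu$.

Finitely many repetitions reach any prescribed order below $7/2$. Once the order exceeds $3$, the constants no longer change, by (2.4). Finally, $\Psi_\flat$ has every order below $4$ and can be absorbed in the remainder. ∎

## 7. Proof of Corollary 2

In [BW2] the wall is at height $1$, and the Fourier variable has the opposite sign. In our conventions, the asymptotes defined in its Section 4 are as follows. The field $\mathbf u_{BW}$ has stream function $\psi^h+\psi^p$, and $\omega_{BW}=-\partial_y^2\psi^p$, where

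$$
\hat\psi^h=\Big(\frac{c_1}\sigma+\frac{c_1a}{ik}-\frac{c_2}2\Big)e^{-a(y+1)},\qquad
\hat\psi^p=-c_1\Big(\frac1\sigma+\frac a{ik}+1\Big)e^{-\sigma(y+1)}.
$$

At low frequencies, $e^{-a}-1\prec a$ and $e^{-\sigma}-1+\sigma\prec a$. Comparing with (2.3) gives
$$\psi^h+\psi^p-c_1\Psi_1-c_2\Psi_2\in\mathcal P_3.$$
Also $\partial_x^2\psi^p=O(\rho^{-5})$. Theorem 1 thus gives, uniformly in $x$,

$$
\mathbf u-\mathbf u_{BW}=c_1^2(\partial_y\Psi_*,-\partial_x\Psi_*)+O(y^{-5/2}),\qquad
\omega-\omega_{BW}=-\frac{c_1^2}\pi w_y+O(y^{-5}).
$$

The Gaussian part of $\Psi_*$ has gradient $O(y^{-3})$. The gradient of its harmonic part has modulus
$$\frac{3\lambda}{4\pi}|z|^{-5/2}\big(\log|z|+O(1)\big).$$
Taking the supremum over $x$ proves the velocity formula.

For $x>0$, substituting $x=y^2/(4\eta^2)$ gives

$$
w_y=\tfrac12x^{-5/2}\big(\lambda h'(\eta)\log x+W'(\eta)\big)=32\lambda\,\eta^5h'(\eta)\,\frac{\log y}{y^5}+O(y^{-5}),
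$$

uniformly in $\eta>0$. This proves the vorticity formula.

On the wall, $u_y=\Delta\psi=c_1\Delta\Psi_1+c_2\Delta\Psi_2+O(|x|^{-5/2}\log|x|)$. By (2.3), up to errors $O(|x|^{-5/2})$, the function $\Delta\Psi_2(x,0)$ vanishes and $\Delta\Psi_1(x,0)$ is the inverse transform of $-(\sigma+a)$. For $x\ne0$ this inverse transform equals
$$\frac{\mathbf 1_{x>0}}{2\sqrt\pi\,|x|^{3/2}}+\frac1{\pi x^2},$$
which proves the wall shear formula. ∎
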